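\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ou}{\overline{u}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Sharp remainder estimates, uniform in the order,\\[2pt]
for the asymptotic expansion of solutions\\[4pt]
to abstract linear hyperbolic equations}
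\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
We study the large-time expansion of solutions to $Bu''+Au+u'=0$ in a Hilbert space, where $A\ge0$ and $0\le B\le I$ are selfadjoint and need not commute. For all data in the energy space, all $n\ge1$ and all $t\ge1$, the remainder after $n$ terms is bounded by an absolute constant times
\[
\frac{(n-1)!\,(2/t)^n}{|1-2n/t|+n^{-1/2}}
\]
times the norm of the data. A matching lower bound holds for all $n$ and $t$, already when $B=I$. In particular, the expansion stopped after $\lfloor t/2\rfloor+1$ terms has error $O(e^{-t/2})$, and no other truncation does better in general. The proof uses a Stieltjes representation of $(z^2B+z+A)^{-1}$ and an average over contours of integration.}
\end{quote}

\section{Introduction}

Let $H$ be a complex Hilbert space with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$; real spaces are covered by complexification. We consider the problem
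\begin{equation}\label{P}
\begin{cases}
Bu''(t)+Au(t)+u'(t)=0, & t>0,\\
(u,Bu')(0)=(u_0,Bu_1),
\end{cases}
\end{equation}
with $(u_0,u_1)\in D(A^{1/2})\times H$. Throughout, $A$ is a nonnegative selfadjoint operator in $H$ and $B$ is a bounded selfadjoint operator with $0\le B\le I$. The operator $B$ need not be injective, commute with $A$ or preserve $D(A)$.

The model for $B=I$ is the damped wave equation $\partial_t^2u-\Delta u+\partial_tu=0$. Its solutions are close to solutions of the heat equation for large $t$, which is known as the diffusion phenomenon. A non-commuting $B$ appears when the equation
\begin{equation}\label{dw}
\partial_t^2u-\Delta u+a(x)\partial_tu=0,\qquad a(x)\ge1,
\end{equation}
is divided by $a(x)$.

For $B=I$, the abstract problem goes back to Ikehata--Nishihara \cite{IN}. Chill--Haraux \cite{CH} proved the optimal estimate $\|u(t)-e^{-tA}(u_0+u_1)\|=O(t^{-1})$, and Radu--Todorova--Yordanov \cite{RTY11} refined it. Expansions of every order were found by Takeda \cite{Ta} for $A=-\Delta$ in the whole space and by Sobajima \cite{So21} for general $A$. If $r_n$ denotes the remainder after $n$ terms, the main theorem of \cite{So21} states that
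\begin{equation}\label{old1}
\|r_n(t)\|\le C(1+t)^{-n+1/2}\qquad\text{for }u_0,u_1\in D(A^{n-1/2}).
\end{equation}
The best result known to us is the later estimate of Sobajima \cite{So24},
\begin{equation}\label{old2}
\|r_n(t)\|^2+t\big(\|r_n'(t)\|^2+\|A^{1/2}r_n(t)\|^2\big)\le C_nt^{-2n}\|(u_0,u_1)\|_{D(A^{1/2})\times H}^2,\qquad t\ge1,
\end{equation}
with unspecified constants $C_n$.

Less is known for non-commuting coefficients. Radu--Todorova--Yordanov \cite{RTY16} obtained higher order approximations for \eqref{P} in $L^2$ spaces, with positive definite $B$ and under additional $L^p$-$L^q$ hypotheses. Nishiyama \cite{Ni} proved the first order estimate, and its optimality, for $u''+Du'+Au=0$ with $D$ bounded and positive definite and $D^{\pm1/2}$ preserving $D(A)$. Kr\'ol--Latushkin--Tomilov \cite{KLT} recently compared $u$ with one parabolic orbit in Banach spaces, allowing degenerate damping under resolvent hypotheses. Sobajima--Wakasugi \cite{SW} gave expansions of arbitrary order for damping coefficients $a(x)$ that may decay at infinity. The settings of \cite{KLT,SW} are not contained in ours.

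Estimates such as \eqref{old2} do not say how accurate the expansion is at a given time, or how many terms one should keep. The dependence on $n$ matters, since the series diverges in general; see Heller et al.\ \cite{HS} for the divergence of large-scale expansions of the telegraph equation. The purpose of this paper is to determine the size of the remainder as a function of both $n$ and $t$, up to absolute constants, in the full generality of \eqref{P}.

We first fix the notion of solution. Put $v_0=u_0+Bu_1$. A \emph{solution} of \eqref{P} is a function $u\in C([0,\infty);H)$ with values in $D(A^{1/2})$ such that $u(0)=u_0$, $u'\in L^2(0,\infty;H)$, $\sup_t\|A^{1/2}u(t)\|<\infty$ and
\begin{equation}\label{weak}
(Bu'(t)+u(t),\varphi)+\int_0^t(A^{1/2}u(\tau),A^{1/2}\varphi)\,d\tau=(v_0,\varphi)
\end{equation}
for all $\varphi\in D(A^{1/2})$ and almost all $t>0$. For $B=I$ this is the usual energy solution.

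\begin{proposition}\label{prop:ex}
Problem \eqref{P} has exactly one solution. The function $B^{1/2}u'$ has a weakly continuous representative, which we always use. Each of $\|A^{1/2}u(t)\|^2$, $\|B^{1/2}u'(t)\|^2$ and $2\int_0^\infty\|u'\|^2\,d\tau$ is at most $\|A^{1/2}u_0\|^2+\|B^{1/2}u_1\|^2$.
\end{proposition}

The profiles are built from the semigroup $e^{-tA}$. Let
\[
W_0(t)=e^{-tA},\qquad W_\ell(t)f=\int_0^te^{-(t-\tau)A}BW_{\ell-1}(\tau)f\,d\tau\quad(\ell\in\N).
\]
These operators are smooth in $t>0$ (Lemma \ref{lem:prof}). Define $\ou_0(t)=e^{-tA}v_0$ and, for $\ell,n\in\N=\{1,2,\dots\}$,
\[
\ou_\ell(t)=(-1)^\ell\Big(\frac{d^{2\ell}}{dt^{2\ell}}W_\ell(t)v_0-\frac{d^{2\ell-1}}{dt^{2\ell-1}}W_{\ell-1}(t)Bu_0\Big),\qquad
r_n(t)=u(t)-\sum_{\ell=0}^{n-1}\ou_\ell(t).
\]
If $B=I$, then $W_\ell(t)=t^\ell e^{-tA}/\ell!$, and the Leibniz rule gives the profiles of \cite{So21,So24}:
\begin{equation}\label{explicit}
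\ou_\ell(t)=A^\ell\bigg(\sum_{j=0}^\ell\binom{2\ell}{\ell+j}\frac{(-tA)^j}{j!}e^{-tA}v_0-\sum_{k=0}^{\ell-1}\binom{2\ell-1}{\ell+k}\frac{(-tA)^k}{k!}e^{-tA}u_0\bigg).
\end{equation}
We write $\|f\|_-=\|(I+A)^{-1/2}f\|$ and measure the data by $M_{-1}\le M_0\le M_1$, where
\[
M_{-1}=\|u_0\|+\|Bu_1\|_-,\quad M_0=\|u_0\|+\|Bu_1\|,\quad M_1=\|u_0\|+\|A^{1/2}u_0\|+\|B^{1/2}u_1\|.
\]
Finally, set
\[
\Psi_n(t)=\frac{(n-1)!\,(2/t)^n}{|1-2n/t|+n^{-1/2}}.
\]
Our main results are the following two theorems.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $H$, $A$, $B$, $u_0$, $u_1$ as above, all $n\in\N$ and all $t\ge1$,
\begin{align}
\|r_n(t)\|&\le C\Psi_n(t)M_1,\label{m1}\\
\|A^{1/2}r_n(t)\|&\le C\sqrt{\Psi_n(t)\Psi_{n+1}(t)}\,M_1,\label{m2}\\
\|B^{1/2}r_n'(t)\|&\le C\Psi_{n+1}(t)M_1,\label{m3}\\
\|B^{1/2}r_n(t)\|&\le C\Psi_n(t)\min\big\{M_0,\ (1+n/t)^{1/2}M_{-1}\big\}.\label{m4}
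\end{align}
In particular,
\begin{equation}\label{m5}
\Big\|u(t)-\sum_{0\le\ell\le t/2}\ou_\ell(t)\Big\|\le Ce^{-t/2}M_1,\qquad t\ge1.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:opt}
Let $\cE_n(t)$ be the supremum of $\|r_n(t)\|$ over all data with $u_0=0$ and $\|u_1\|\le1$.
\begin{itemize}
\item[\bf(i)] If $B=I$ and $\sigma(A)=[0,\infty)$, then, with absolute constants $c,c'>0$,
\[
\cE_n(t)\ge c\,\Psi_n(t)\ge c'e^{-t/2}\qquad\text{for all }n\in\N,\ t\ge1.
\]
\item[\bf(ii)] Let $B\ge\beta I$ for some $\beta>0$, and let $n\in\N$. Then $\limsup_{t\to\infty}t^n\cE_n(t)>0$ if and only if $0$ is an accumulation point of $\sigma(A)$.
\end{itemize}
\end{theorem}

\begin{remark}
We have $\Psi_n(t)\le\sqrt n\,(n-1)!\,(2/t)^n$. Hence Theorem \ref{thm:main} with $B=I$ contains \eqref{old2}, and \eqref{old1} for $t\ge1$, with explicit dependence on $n$. For fixed $n$, \eqref{m4} extends the rate $t^{-n}$ by density to $u_0\in H$ and $u_1\in D(A^{1/2})^*$. For $n=1$ this class of data appears in \cite{RTY11}. Theorem \ref{thm:opt}\,(ii) extends the optimality results of \cite{CH,Ni} to every order.
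\end{remark}

\begin{remark}
Theorem \ref{thm:opt}\,(i) applies to $A=-\Delta$ in $L^2(\R^d)$. It shows that $\Psi_n(t)$ in \eqref{m1} and \eqref{m4} cannot be replaced by a function of smaller order in any range of $(n,t)$, and that no choice $n=n(t)$ improves on \eqref{m5}. We do not claim sharpness in $n$ for \eqref{m2} and \eqref{m3}, and we do not compute the best constant $C$.
\end{remark}

\begin{remark}
Consider \eqref{dw} on an open set with the Dirichlet condition, where $a\ge1$ is locally integrable and possibly unbounded. Take $H=L^2(a\,dx)$ and $B=1/a$, and let $A=-a^{-1}\Delta$ be defined by the closure of the Dirichlet form on $C_0^\infty$. Then \eqref{m4} gives
\[
\|r_n(t)\|_{L^2}\le C\Psi_n(t)\big(\|a^{1/2}u_0\|_{L^2}+\|a^{-1/2}u_1\|_{L^2}\big),
\]
with $C$ independent of $a$, of the domain and of the dimension. For decay estimates of $u$ itself with such damping, see \cite{AGRS}.
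\end{remark}

\begin{remark}
The bound $B\le I$ is a normalization. If $0\le B\le\ep I$, then $u(\ep\,\cdot)$ solves \eqref{P} with $(A,B,u_1)$ replaced by $(\ep A,B/\ep,\ep u_1)$, and the profiles rescale in the same way. For the singular limit problem $B=\ep I$ (see \cite{IS}), this gives $\|r_n(t)\|\le C\Psi_n(t/\ep)(\|u_0\|+\ep\|u_1\|)$ for all $n$ and all $t\ge\ep$.
\end{remark}

We now explain the strategy. The Laplace transform of $u$ is expressed through the inverse of
\[
P(z)=z^2B+z+A,
\]
and the profiles come from expanding $P(z)^{-1}$ in powers of $T(z)=-z^2(z+A)^{-1}B$. Comparing the two resolvents along a contour is the approach used in \cite{Ni}, and stopping a divergent series at its least term is a classical device \cite{Ol}. On the ray $z=\frac\rho2(-1+i)$ we have $\|T(z)\|\le\rho$. This ray leaves the half-plane $\Re z>-1/2$, where $P(z)^{-1}$ is under control, exactly when $\rho=1$. Operator norm estimates therefore meet the non-integrable factor $|1-\rho|^{-1}$ there.

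Two observations remove this obstacle. First, $(P(z)^{-1}f,f)$ is a Stieltjes function of $z^2+z$, whether or not $A$ and $B$ commute. This supplies a substitute for the spectral theorem. (For Herglotz-type representations of dissipative systems, compare \cite{FS}.) Second, when $n\approx t/2$ the slope of the ray can be varied by $n^{-1/2}$ at no cost, and averaging over the slope makes the singularity integrable. This proves \eqref{m5}. All other orders are reached from there by adding or removing profiles.

The paper is organized as follows. Section 2 contains the properties of $P(z)$ and of the profiles. Section 3 treats the case $n=\lfloor t/2\rfloor+1$. Section 4 proves Theorem \ref{thm:main} for all $n$, and Section 5 proves Theorem \ref{thm:opt}. The letters $C$ and $c$ denote positive absolute constants, and $X\asymp Y$ means $cY\le X\le CY$.

\section{Preliminary results for the pencil $P(z)$}

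The operator $P(z)$ has domain $D(A)$, and $P(z)^*=P(\bar z)$. Put
\[
\Omega=\{z\in\C:\Re z>-\tfrac12\}\setminus(-\tfrac12,0],\qquad q(z,\lambda)=z^2+z+\lambda .
\]
We use the following classical theorem \cite[Chapters 2 and 7]{SSV}. If $F$ is holomorphic on $\C\setminus(-\infty,0]$, nonnegative on $(0,\infty)$, tends to $0$ at $+\infty$, and satisfies $\Im F\le0$ on the upper half-plane, then $F(\zeta)=\int_{[0,\infty)}(\zeta+\lambda)^{-1}d\mu(\lambda)$ for a unique positive measure $\mu$ with $\int(1+\lambda)^{-1}d\mu<\infty$.

\begin{lemma}\label{lem:st}
For $z\in\Omega$ the operator $P(z)$ has a bounded inverse. For $f,g\in H$ there are measures $\mu_{f,g}$ on $[0,\infty)$, with $\mu_f:=\mu_{f,f}\ge0$, such that
\begin{equation}\label{st}
(P(z)^{-1}f,g)=\int\frac{d\mu_{f,g}(\lambda)}{q(z,\lambda)},\qquad z\in\Omega,
\end{equation}
and
\begin{equation}\label{mass}
\int\frac{d|\mu_{f,g}|}{1+\lambda}\le2\|f\|_-\|g\|_-,\quad
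\int\frac{d|\mu_{B^{1/2}f,g}|}{\sqrt{1+\lambda}}\le2\|f\|\|g\|_-,\quad
\int d|\mu_{B^{1/2}f,B^{1/2}g}|\le\|f\|\|g\|.
\end{equation}
Moreover $|\mu_{f,g}|=|\mu_{g,f}|$, and
\begin{equation}\label{L2}
\|P(z)^{-1}f\|^2\le\int\frac{d\mu_f(\lambda)}{|q(z,\lambda)|^2}\qquad\text{for }z\in\Omega\text{ with }\Re z\le0.
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in D(A)$,
\begin{equation}\label{im}
\Im(P(z)\xi,\xi)=\Im z\,\big(\|\xi\|^2+2\Re z\,(B\xi,\xi)\big),
\end{equation}
and the bracket is at least $\min\{1,1+2\Re z\}\|\xi\|^2$. For $z>0$ we have $P(z)\ge z$. Thus $P(z)$ and its adjoint are bounded below for $z\in\Omega$, and $P(z)^{-1}$ exists and is holomorphic there.

The map $z\mapsto\zeta=z^2+z$ is conformal from $\Omega$ onto $\C\setminus(-\infty,0]$, and $\Im\zeta=\Im z\,(1+2\Re z)$. Put $F(\zeta)=(P(z)^{-1}f,f)$. With $\xi=P(z)^{-1}f$ we have $\Im F=-\Im(P(z)\xi,\xi)$, which is nonpositive when $\Im\zeta>0$. Also $0\le F\le\|f\|^2/z$ for $z>0$. The theorem quoted above gives $\mu_f$. If $\Re z\le0$, then \eqref{im} yields
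\[
|\Im\zeta|\,\|\xi\|^2\le|\Im F|=|\Im\zeta|\int|q|^{-2}\,d\mu_f,
\]
which is \eqref{L2}.

Since $P(1)\ge I+A$,
\[
\int\frac{d\mu_f}{1+\lambda}\le2(P(1)^{-1}f,f)\le2\|f\|_-^2 .
\]
For $z>0$ we have $P(z)\ge\zeta B$, and hence $\zeta(P(z)^{-1}B^{1/2}f,B^{1/2}f)\le\|f\|^2$. Letting $\zeta\to\infty$ shows that $\mu_{B^{1/2}f}$ has mass at most $\|f\|^2$.

Define $\mu_{f,g}$ by polarization. A measure is determined by its Stieltjes transform, so $(f,g)\mapsto\mu_{f,g}(S)$ is a nonnegative sesquilinear form for each bounded Borel set $S$. Therefore $|\mu_{f,g}(S)|^2\le\mu_f(S)\mu_g(S)$, and consequently
\[
\int|\phi\psi|\,d|\mu_{f,g}|\le\|\phi\|_{L^2(\mu_f)}\|\psi\|_{L^2(\mu_g)}.
\]
This gives \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Let $B_\ep=B+\ep I$. The operator $B_\ep^{-1}A$ is nonnegative and selfadjoint for the equivalent inner product $(B_\ep\cdot,\cdot)$. Standard semigroup theory thus gives a solution $u_\ep$ of \eqref{P} with $B_\ep$ in place of $B$, and
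\[
\|B_\ep^{1/2}u_\ep'(t)\|^2+\|A^{1/2}u_\ep(t)\|^2+2\int_0^t\|u_\ep'\|^2\,d\tau=\|B_\ep^{1/2}u_1\|^2+\|A^{1/2}u_0\|^2 .
\]
A weak limit as $\ep\to0$ satisfies \eqref{weak} and the stated bounds, that for $B^{1/2}u'$ at first almost everywhere. By \eqref{weak}, $(B^{1/2}u',B^{1/2}\varphi)$ has a continuous representative for each $\varphi\in D(A^{1/2})$. The vectors $B^{1/2}\varphi$ are dense in the range of $B^{1/2}$, so weak continuity follows. Finally, \eqref{weak} shows that the Laplace transform of any solution equals
\[
U(z)=P(z)^{-1}(v_0+zBu_0)
\]
for $\Re z>0$. This proves uniqueness.
\end{proof}

Let $k_0(t,\lambda)$ solve $k''+k'+\lambda k=0$ with $k(0)=0$ and $k'(0)=1$. Put $k_1=\partial_tk_0$ and $k_{-1}=\int_0^tk_0\,d\tau$. The Laplace transform of $k_j$ is $z^j/q(z,\lambda)$.

\begin{lemma}\label{lem:rep}
Let $u_0\in D(A)$. For all $g\in H$ and $t\ge0$,
\begin{align}
(u(t),g)&=(u_0,g)+\int k_0\,d\mu_{Bu_1,g}-\int k_{-1}\,d\mu_{Au_0,g},\label{R1}\\
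(B^{1/2}u'(t),g)&=\int k_1\,d\mu_{Bu_1,B^{1/2}g}-\int k_0\,d\mu_{Au_0,B^{1/2}g},\label{R2}\\
(B^{1/2}u(t),g)&=\int k_0\,d\mu_{v_0,B^{1/2}g}+\int k_1\,d\mu_{Bu_0,B^{1/2}g}.\label{R3}
\end{align}
\end{lemma}

\begin{proof}
From $k_1^2+\lambda k_0^2\le1$ and $\lambda k_{-1}=1-k_0-k_1$ we get $|k_j|\le C(1+t)^2(1+\lambda)^{(j-1)/2}$. By \eqref{mass}, the right-hand sides are continuous and polynomially bounded in $t$. Both sides of each identity have the same Laplace transform, by \eqref{st}, the definition of $U$, and
\begin{equation}\label{U2}
U(z)=z^{-1}u_0+P(z)^{-1}\big(Bu_1-z^{-1}Au_0\big).\qedhere
\end{equation}
\end{proof}

We turn to the profiles. For $z\notin(-\infty,0]$ put
\[
R=(z+A)^{-1},\qquad T=-z^2RB,\qquad \widetilde T=-z^2BR,
\]
so that $T^\ell R=R\widetilde T^\ell$. For $\kappa\in[1,2]$ and $\rho>0$ let
\[
z_\kappa(\rho)=\tfrac\rho2(-1+i\kappa).
\]
Fix $\delta\in(0,1/4)$. The contour $\Gamma_\kappa$ comes from infinity along $\overline{z_\kappa(\rho)}$, $\rho\ge\delta$, passes to the right of $0$ on a circular arc, and leaves along $z_\kappa(\rho)$, $\rho\ge\delta$. The phrase ``on the rays'' means that $z$ is $z_\kappa(\rho)$ or its conjugate.

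On the rays we have $|z|\asymp\rho$, $\|R\|\le|\Im z|^{-1}$ and $|z+\lambda|\ge c(\rho+\lambda)$ for $\lambda\ge0$. Hence
\begin{gather}
\|T\|,\ \|\widetilde T\|\le\frac{|z|^2}{|\Im z|}=\rho\Big(1+\frac{(\kappa-1)^2}{2\kappa}\Big),\label{T}\\
\|R\|\le C\rho^{-1},\qquad\|A^{1/2}R\|\le C\rho^{-1/2},\qquad\|Rf\|\le C\rho^{-1}(1+\rho)^{1/2}\|f\|_-.\label{Rb}
\end{gather}
From now on we write
\[
s=\frac t2,\qquad a_\ell=\frac{(\ell-1)!}{s^\ell}=\int_0^\infty e^{-s\rho}\rho^{\ell-1}\,d\rho .
\]
Note that $|e^{zt}|=e^{-s\rho}$ on the rays.

\begin{lemma}\label{lem:prof}
Put $U_0=Rv_0$ and $U_\ell=T^\ell Rv_0+zT^{\ell-1}RBu_0$ for $\ell\in\N$. For $\ell\ge0$ and $t>0$,
\begin{equation}\label{cont}
W_\ell(t)=\frac1{2\pi i}\int_{\Gamma_\kappa}e^{zt}(RB)^\ell R\,dz,\qquad
\ou_\ell(t)=\frac1{2\pi i}\int_{\Gamma_\kappa}e^{zt}U_\ell\,dz .
\end{equation}
For $\ell\in\N$,
\begin{gather*}
\|\ou_\ell(t)\|\le Ca_\ell\min\{M_0,(1+\ell/s)^{1/2}M_{-1}\},\\
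\|A^{1/2}\ou_\ell(t)\|\le C\sqrt{a_\ell a_{\ell+1}}\,M_0,\qquad\|\ou_\ell'(t)\|\le Ca_{\ell+1}M_0 .
\end{gather*}
\end{lemma}

\begin{proof}
The Laplace transform of $W_\ell$ is $(RB)^\ell R$. It is holomorphic off $(-\infty,0]$, with norm at most $\operatorname{dist}(z,(-\infty,0])^{-\ell-1}$. The inversion formula for such transforms \cite[Section 2.6]{ABHN} gives the first identity in \eqref{cont}. Differentiation in $t$ gives the second.

For $\ell\ge1$ take $\kappa=1$. Since $U_\ell$ and $AU_\ell$ are bounded on the arc as $\delta\to0$, only the rays contribute. There, by \eqref{T} and \eqref{Rb},
\[
\|U_\ell\|\le C\rho^{\ell-1}\min\{M_0,(1+\rho)^{1/2}M_{-1}\},\qquad\|A^{1/2}U_\ell\|\le C\rho^{\ell-1/2}M_0 .
\]
Integrate against $e^{-s\rho}\,d\rho$, using the Cauchy--Schwarz inequality for the half-integer powers and $a_{\ell+1}=(\ell/s)a_\ell$.
\end{proof}

Stirling's formula gives $a_n\asymp n^{-1/2}e^{-s}\exp\big(n(\sigma-1-\log\sigma)\big)$ with $\sigma=s/n$. If $s\ge1/2$ and $|n-s|\le3\sqrt n$, then $\sigma\in[1/72,4]$, so that $0\le\sigma-1-\log\sigma\le C(\sigma-1)^2\le C/n$. Therefore
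\begin{equation}\label{stir}
s\asymp n\quad\text{and}\quad a_n\asymp n^{-1/2}e^{-s}\qquad\text{if }s\ge\tfrac12\text{ and }|n-s|\le3\sqrt n .
\end{equation}

\section{The expansion stopped at its least term}

Fix $t\ge1$ and put
\[
N=\lfloor s\rfloor+1,\qquad h=N^{-1/2},\qquad w(\rho)=1+\big(h|1-\rho|\big)^{-1/2}.
\]
In this section we prove Theorem \ref{thm:main} for $n=N$.

Let $\Gamma_\kappa^0$ be the part of $\Gamma_\kappa$ in $\Re z>-1/2$, which consists of the arc and the points with $\rho<1$. Let $\Gamma_\kappa^\infty$ be the rest. We denote the mean over the slope by $\av{X}=h^{-1}\int_1^{1+h}X\,d\kappa$, and set
\[
\cI^0[F]=\Big\langle\frac1{2\pi i}\int_{\Gamma^0_\kappa}e^{zt}F(z)\,dz\Big\rangle,\qquad
\cI^\infty[F]=\Big\langle\frac1{2\pi i}\int_{\Gamma^\infty_\kappa}e^{zt}F(z)\,dz\Big\rangle .
\]
On the rays, means are taken with $\rho$ fixed. The first lemma shows what is gained by averaging.

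\begin{lemma}\label{lem:av}
On the rays, for $\lambda\ge0$ and $\rho\ne1$,
\begin{equation}\label{av1}
\av{|q(z,\lambda)|^{-2}}^{1/2}\le\frac{C(1+\rho^{-1})w(\rho)}{1+\lambda}.
\end{equation}
Consequently, for $0<\rho<1$ and $f\in H$,
\begin{equation}\label{av2}
\av{\|P(z)^{-1}f\|}\le C\rho^{-1}w(\rho)\|f\|_- .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\Re q=\lambda-\frac\rho2-\frac{\rho^2(\kappa^2-1)}4,\qquad|\Im q|=\frac{\kappa\rho|1-\rho|}2,\qquad|z|^2+|z|\le2\rho(1+\rho).
\]
If $|1-\rho|\ge1/2$, then $|q|\ge\rho(1+\rho)/10$, and so $\lambda\le|q|+2\rho(1+\rho)\le21|q|$. This gives \eqref{av1}.

Let $|1-\rho|<1/2$. For $\lambda\ge16$ we have $|q|\ge\lambda/2$. For $\lambda<16$ we use $|\partial_\kappa\Re q|\ge1/8$ and $|\Im q|\ge|1-\rho|/4$ to obtain
\[
\int_1^{1+h}\frac{d\kappa}{|q|^2}\le8\int_\R\frac{dx}{x^2+(1-\rho)^2/16}=\frac{32\pi}{|1-\rho|}.
\]
This proves \eqref{av1}. Estimate \eqref{av2} follows from \eqref{L2}, \eqref{av1} and \eqref{mass}.
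\end{proof}

Since $w$ is locally integrable, $\cI^0[z^jP^{-1}f]$ converges absolutely. By \eqref{av1}, \eqref{mass} and Fubini's theorem,
\begin{equation}\label{fub}
\big(\cI^0[z^jP^{-1}f],g\big)=\int\cI^0[z^j/q(\cdot,\lambda)]\,d\mu_{f,g}(\lambda),\qquad j=-1,0,1 .
\end{equation}
We compare $\cI^0[U]$ first with the solution and then with the sum of the profiles.

\begin{lemma}\label{lem:hyp}
If $u_0\in D(A)$, then
\begin{gather*}
\big\|(I+A)^{1/2}\big(u(t)-\cI^0[U]\big)\big\|+\big\|B^{1/2}\big(u'(t)-\cI^0[zU]\big)\big\|\le Ce^{-s}M_1,\\
\big\|B^{1/2}\big(u(t)-\cI^0[U]\big)\big\|\le Ce^{-s}M_{-1}.
\end{gather*}
\end{lemma}

\begin{proof}
Put $\theta_j(\lambda)=k_j(t,\lambda)-\cI^0[z^j/q]$. We claim that
\begin{equation}\label{theta}
|\theta_j(\lambda)|\le Ce^{-s}(1+\lambda)^{(j-1)/2},\qquad j=-1,0,1 .
\end{equation}
The number $k_j(t,\lambda)$ is the sum of all residues of $e^{zt}z^j/q$. For all but at most one $\kappa$, the integral over $\Gamma_\kappa$ collects the residues to the left of $\Gamma_\kappa$, and these include all real poles.

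Poles to the right occur only if $\lambda=\frac14+\omega^2$ with $\omega>\kappa/2\ge1/2$. They are $-\frac12\pm i\omega$, and their residues have modulus $e^{-s}\lambda^{j/2}/(2\omega)$. This is bounded by the right-hand side of \eqref{theta}. The remaining contribution to $\theta_j$ is $\cI^\infty[z^j/q]$. By \eqref{av1} and $hs\ge c$,
\[
\big|\cI^\infty[z^j/q]\big|\le\frac C{1+\lambda}\int_1^\infty e^{-s\rho}\rho\,w(\rho)\,d\rho\le\frac{Ce^{-s}}{1+\lambda}.
\]
This proves \eqref{theta}. Cauchy's theorem also gives $|1-\cI^0[z^{-1}]|+|\cI^0[1]|\le Ce^{-s}$.

By \eqref{R1}, \eqref{U2} and \eqref{fub},
\[
\big(u(t)-\cI^0[U],g\big)=\big(1-\cI^0[z^{-1}]\big)(u_0,g)+\int\theta_0\,d\mu_{Bu_1,g}-\int\theta_{-1}\,d\mu_{Au_0,g}.
\]
By \eqref{theta}, \eqref{mass} and $\|Au_0\|_-\le\|A^{1/2}u_0\|$, the modulus of this is at most $Ce^{-s}M_1\|g\|_-$. The first bound follows by duality. In the same way, \eqref{R2} and \eqref{R3} give
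\begin{align*}
\big(B^{1/2}(u'(t)-\cI^0[zU]),g\big)&=-\cI^0[1](B^{1/2}u_0,g)+\int\theta_1\,d\mu_{Bu_1,B^{1/2}g}-\int\theta_0\,d\mu_{Au_0,B^{1/2}g},\\
\big(B^{1/2}(u(t)-\cI^0[U]),g\big)&=\int\theta_0\,d\mu_{v_0,B^{1/2}g}+\int\theta_1\,d\mu_{Bu_0,B^{1/2}g}.
\end{align*}
Their moduli are at most $Ce^{-s}M_1\|g\|$ and $Ce^{-s}M_{-1}\|g\|$, respectively.
\end{proof}

Let $S_n=\sum_{\ell=0}^{n-1}T^\ell R$, with $S_0=0$. Since $RP=I-T$ on $D(A)$ and $PR=I-\widetilde T$,
\begin{equation}\label{tele}
S_nP=I-T^n\ \text{ on }D(A),\qquad PS_n=I-\widetilde T^n .
\end{equation}
Define
\[
G_n=\begin{cases}P^{-1}-S_n=T^nP^{-1}&\text{on }\Gamma_\kappa^0,\\-S_n&\text{on }\Gamma_\kappa^\infty,\end{cases}
\qquad G=G_Nv_0+zG_{N-1}Bu_0 .
\]
Since $\sum_{\ell<N}U_\ell=S_Nv_0+zS_{N-1}Bu_0$, formula \eqref{cont} gives
\begin{equation}\label{dec}
\cI^0[U]-\sum_{\ell<N}\ou_\ell(t)=(\cI^0+\cI^\infty)[G],\qquad
\cI^0[zU]-\sum_{\ell<N}\ou_\ell'(t)=(\cI^0+\cI^\infty)[zG].
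\end{equation}
The operator $P(z)$ need not be invertible for $\rho>1$. In the next lemma we therefore use the reflected point $z_\kappa(2-\rho)$.

\begin{lemma}\label{lem:G}
On the rays, for $\rho\ne1$,
\[
\av{\|G\|}\le C\rho^{N-1}w(\rho)M_{-1},\qquad\av{\|AG\|}\le C(1+\rho)^2\rho^{N-1}w(\rho)M_0 .
\]
\end{lemma}

\begin{proof}
Let $0\le n\le N$ and $1\le\kappa\le1+h$. By \eqref{T} and the choice of $h$,
\begin{equation}\label{Tn}
\|T^n\|,\ \|\widetilde T^n\|\le\rho^n\Big(1+\frac1{2N}\Big)^N\le\sqrt e\,\rho^n .
\end{equation}
The first assertion follows once we show that
\begin{equation}\label{Gn}
\av{\|G_nf\|}\le C\rho^{n-1}w(\rho)\|f\|_- .
\end{equation}
For $\rho<1$ this is a consequence of \eqref{Tn} and \eqref{av2}. For $\rho>3/2$ we have $\|S_nf\|\le C\rho^{n-1}\|Rf\|\le C\rho^{n-1}\|f\|_-$ by \eqref{Rb}.

Let $1<\rho\le3/2$, and let $z'\in\Omega$ be the point of the same ray with parameter $2-\rho$. By \eqref{tele},
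\[
S_n(z)f=\Big[I-T(z)^n+S_n(z)\big(P(z')-P(z)\big)\Big]P(z')^{-1}f .
\]
Here $\|P(z')-P(z)\|\le C(\rho-1)$ and $\|S_n(z)\|\le C\rho^n/(\rho-1)$. Hence $\|S_n(z)f\|\le C\rho^n\|P(z')^{-1}f\|$. As $w(2-\rho)=w(\rho)$, \eqref{av2} yields \eqref{Gn}.

By \eqref{tele}, $PG_n$ equals $\widetilde T^n$ for $\rho<1$ and $\widetilde T^n-I$ for $\rho>1$. Thus $\|PG\|\le C\rho^NM_0$. The second assertion follows from $AG=PG-(z^2B+z)G$.
\end{proof}

Combining these lemmas, we obtain the estimate at the least term.

\begin{proposition}\label{prop:N}
For all $(u_0,u_1)\in D(A^{1/2})\times H$ and $t\ge1$,
\[
\|(I+A)^{1/2}r_N(t)\|+\|B^{1/2}r_N'(t)\|\le Ce^{-s}M_1,\qquad\|B^{1/2}r_N(t)\|\le Ce^{-s}M_{-1}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:ex}, Lemma \ref{lem:prof} and density, we may assume $u_0\in D(A)$. On the arc, $\|R\|\le C/|z|$ and $\|T\|\le C|z|$. So $P^{-1}=(I-T)^{-1}R$ has norm $O(|z|^{-1})$ there, and $G$ and $AG$ stay bounded as $\delta\to0$. We may therefore let $\delta\to0$ in \eqref{dec}. By Lemmas \ref{lem:hyp} and \ref{lem:G}, it remains to show that
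\[
\int_0^\infty e^{-s\rho}\rho^{N-1}(1+\rho)^2w(\rho)\,d\rho\le Ce^{-s}.
\]
Since $s-1<N-1\le s$, we have $e^{-s\rho}\rho^{N-1}\le(\rho e^{-\rho})^{N-1}\le e^{1-s}$. The integral of $w$ over $|1-\rho|\le h$ is at most $6$, so this range contributes at most $Ce^{-s}$. For $|1-\rho|>h$ we have $w\le2\sqrt N$. This range contributes at most $4\sqrt N(a_N+a_{N+2})$, which is at most $Ce^{-s}$ by \eqref{stir}.
\end{proof}

\section{Asymptotic expansion of arbitrary order}

We keep $t\ge1$, $s=t/2$ and $N=\lfloor s\rfloor+1$. For $n\in\N$ let
\[
I_n=\{\ell\in\N:\min\{n,N\}\le\ell<\max\{n,N\}\},\qquad I_n^*=\{\ell\in I_n:|\ell-n|\le\sqrt n\}.
\]
Then
\begin{equation}\label{move}
r_n(t)=r_N(t)\pm\sum_{\ell\in I_n}\ou_\ell(t),
\end{equation}
with the plus sign when $n\le N$.

\subsection{Summation of the bounds for the profiles}

The next lemma identifies $\Psi_n$. Its second inequality will be used in Section 5.

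\begin{lemma}\label{lem:sum}
For all $n\in\N$ and $t\ge1$,
\[
e^{-s}+\sum_{\ell\in I_n}a_\ell\le C\Psi_n(t),\qquad\Psi_n(t)\le C\Big(e^{-s}+\sum_{\ell\in I_n^*}a_\ell\Big).
\]
\end{lemma}

\begin{proof}
Put $d=|1-n/s|$, so that $\Psi_n=a_n/(d+n^{-1/2})$. Since $a_{j+1}/a_j=j/s$, the sequence $a_j$ is nonincreasing up to $j=N$ and increasing afterwards. By \eqref{stir}, $e^{-s}\asymp\sqrt s\,a_N$.

\emph{Case 1: $|n-s|\le3\sqrt n$.} By \eqref{stir}, $d\le Cn^{-1/2}$ and $\Psi_n\asymp\sqrt n\,a_n\asymp e^{-s}$. The set $I_n$ has at most $4\sqrt n$ elements, and $a_\ell\le a_n$ on it. Both inequalities follow.

\emph{Case 2: $s>n+3\sqrt n$.} Here $\frac34n^{-1/2}\le d<1$, so $\Psi_n\asymp a_n/d$. For $n\le\ell\le N$,
\[
\log\frac{a_\ell}{a_n}\le-\sum_{j=n}^{\ell-1}\Big(1-\frac js\Big)\le-\frac{(\ell-n)d}2 .
\]
Hence $\sum_{I_n}a_\ell\le Ca_n/d$. Since $N-n\ge sd$, we also get
\[
e^{-s}\le C\sqrt s\,e^{-sd^2/2}a_n\le Ca_n/d .
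\]
Conversely, let $k$ be an integer with $0\le k\le1/(2d)$. Then $n+k\in I_n^*$ and $a_{n+k}\ge(1-d)^ka_n\ge a_n/2$. So $\sum_{I_n^*}a_\ell\ge a_n/(4d)$.

\emph{Case 3: $s<n-3\sqrt n$.} Put $p=1-s/n$. Then $n\ge10$, $3n^{-1/2}<p<1$ and $d=pn/s\ge p$. Hence $\Psi_n\asymp a_n/d\asymp a_{n-1}/p$. Note that $n-2-s\ge np/2$. For $N\le\ell\le n-1$,
\[
\log\frac{a_\ell}{a_{n-1}}\le-\frac1n\sum_{j=\ell}^{n-2}(j-s)\le-\frac{(n-1-\ell)p}4 .
\]
Hence $\sum_{I_n}a_\ell\le Ca_{n-1}/p$. Since $n-1-N\ge np/2$, we also get
\[
e^{-s}\le C\sqrt n\,e^{-np^2/8}a_{n-1}\le Ca_{n-1}/p .
\]
Conversely, for $0\le k\le1/(2p)$ we have $n-1-k\in I_n^*$ and $a_{n-1-k}\ge(1-p)^ka_{n-1}\ge a_{n-1}/2$. So $\sum_{I_n^*}a_\ell\ge a_{n-1}/(4p)$.
\end{proof}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Estimate \eqref{m5} is part of Proposition \ref{prop:N}. By \eqref{move}, Proposition \ref{prop:N} and Lemmas \ref{lem:prof} and \ref{lem:sum},
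\[
\|r_n(t)\|\le C\Big(e^{-s}+\sum_{\ell\in I_n}a_\ell\Big)M_1\le C\Psi_n(t)M_1,
\]
which is \eqref{m1}. The same argument proves \eqref{m4}, because $1+\ell/s\le2(1+n/t)$ for $\ell\in I_n$.

If $\ell\in I_n$, then $\ell+1\in I_{n+1}\cup\{N\}$. As $a_N\le Ce^{-s}$, Lemma \ref{lem:sum} gives
\[
e^{-s}+\sum_{\ell\in I_n}a_{\ell+1}\le C\Psi_{n+1}(t),
\]
and \eqref{m3} follows. Finally, the Cauchy--Schwarz inequality gives
\[
e^{-s}+\sum_{\ell\in I_n}\sqrt{a_\ell a_{\ell+1}}\le C\sqrt{\Psi_n(t)\Psi_{n+1}(t)},
\]
which yields \eqref{m2}.
\end{proof}

\section{Optimality of the estimates}

\subsection{The lower bound for all $n$ and $t$}

Let $B=I$ and $u_0=0$. By \eqref{explicit} and the Leibniz rule,
\[
\ou_\ell(t)=t^{-\ell}L_\ell(tA)u_1,\qquad L_\ell(x)=\frac1{\ell!}\frac{d^\ell}{dx^\ell}\big(x^{2\ell}e^{-x}\big).
\]
We must show that the oscillating functions $L_\ell$, $\ell\in I_n$, do not cancel one another. We do so by finding one test function on which all of them are nonnegative.

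\begin{lemma}\label{lem:test}
For all $n\in\N$ and $t\ge1$,
\[
\sum_{\ell\in I_n^*}a_\ell\le C\sup_{x\ge0}\Big|\sum_{\ell\in I_n}t^{-\ell}L_\ell(x)\Big| .
\]
\end{lemma}

\begin{proof}
Extend $L_\ell$ by zero to $x<0$, and write $\widehat f(\xi)=\int e^{-i\xi x}f(x)\,dx$. For $\xi>0$ put $\eta(\xi)=(\xi-\xi^{-1})/2$. Since $(1+i\xi)^2=2i\xi(1+i\eta)$,
\[
\widehat{L_\ell}(\xi)=\frac{(2\ell)!}{\ell!}\frac{(i\xi)^\ell}{(1+i\xi)^{2\ell+1}}=\frac{(2\ell)!}{2^\ell\,\ell!}\,\frac{(1+i\eta)^{-\ell}}{1+i\xi}.
\]
Let $\Lambda(y)=\max\{1-|y|,0\}$. Define $\phi(\xi)=0$ for $\xi\le0$ and
\[
\phi(\xi)=(1+i\xi)\,\eta'(\xi)\,e^{in\eta(\xi)}\Lambda\big(\sqrt n\,\eta(\xi)\big),\qquad\xi>0 .
\]
On the support of $\phi$ we have $\sqrt2-1\le\xi\le\sqrt2+1$ and $|\xi-1|\le2n^{-1/2}$, and therefore $|\eta'-1|\le Cn^{-1/2}$. So $\phi_0(\xi)=e^{-in\xi}\phi(\xi)$ is Lipschitz, with $|\phi_0|\le C$ and $|\phi_0'|\le C\sqrt n$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
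\[
\|\widehat\phi\|_{L^1}=\|\widehat{\phi_0}\|_{L^1}\le C\big(n^{1/4}\|\phi_0\|_{L^2}+n^{-1/4}\|\phi_0'\|_{L^2}\big)\le C .
\]
Thus $|\int\widehat f\phi\,d\xi|\le C\sup|f|$ for every bounded integrable $f$.

For $\ell\ge1$, the function $(1+i\eta)^{-\ell}$ is the Fourier transform of the probability density $\gamma_\ell(y)=y^{\ell-1}e^{-y}/(\ell-1)!$ on $(0,\infty)$. Its mean and variance both equal $\ell$. Changing variables from $\xi$ to $\eta$, we find
\[
t^{-\ell}\int\widehat{L_\ell}\,\phi\,d\xi=\binom{2\ell}{\ell}\frac{\ell\,a_\ell}{4^\ell\sqrt n}\int_0^\infty\gamma_\ell(y)\,\widehat\Lambda\Big(\frac{y-n}{\sqrt n}\Big)\,dy .
\]
Here $\widehat\Lambda(y)=2(1-\cos y)/y^2\ge\max\{0,1-y^2/12\}$. The right-hand side is therefore nonnegative for every $\ell\ge1$.

If $\ell\in I_n^*$, then $n/4\le\ell\le2n$, and the last integral is at least
\[
1-\frac{\ell+(\ell-n)^2}{12n}\ge\frac34 .
\]
Since $\binom{2\ell}\ell\ge4^\ell/(2\sqrt\ell)$, the right-hand side is then at least $\frac3{16}a_\ell$. Summing over $\ell\in I_n$ proves the lemma.
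\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}\,{\rm(i)}]
The inequality $\Psi_n\ge ce^{-s}$ is contained in Lemma \ref{lem:sum}. Since $\sigma(A)=[0,\infty)$,
\[
\cE_n(t)=\sup_{\lambda\ge0}\Big|k_0(t,\lambda)-\sum_{\ell<n}t^{-\ell}L_\ell(t\lambda)\Big| .
\]
By \eqref{move} and Proposition \ref{prop:N}, the supremum in Lemma \ref{lem:test} is at most $\cE_n(t)+Ce^{-s}$. Lemma \ref{lem:sum} then gives
\[
\Psi_n(t)\le C_1\big(\cE_n(t)+e^{-s}\big)
\]
with an absolute constant $C_1\ge1$. This proves the assertion if $\Psi_n\ge2C_1e^{-s}$.

Suppose that $\Psi_n<2C_1e^{-s}$. It suffices to show that $\cE_n(t)\ge ce^{-s}$. If $n\ge4es$, then
\[
\Psi_n\ge\frac{s\,a_n}n\ge\frac1{2n^2}\Big(\frac n{es}\Big)^n\ge\frac n{2es},
\]
where we used $4^{n-1}\ge n^2$. Hence in any case $n\le C_2s$ with $C_2=4eC_1$.

By \eqref{cont}, $t^{-\ell}L_\ell(t\lambda)$ is the residue of $e^{zt}(-z^2)^\ell(z+\lambda)^{-\ell-1}$ at $z=-\lambda$. Integration over $|z+\lambda|=\lambda/2$ bounds its modulus by $e^{-s\lambda}(5\lambda)^\ell$. Choose an absolute constant $\lambda_*\ge1$ such that $e^{-\lambda}(5\lambda)^{C_2}\le(4e\lambda)^{-1}$ for $\lambda\ge\lambda_*$. For such $\lambda$, since $s\ge1/2$,
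\[
\sum_{\ell<n}|t^{-\ell}L_\ell(t\lambda)|\le e^{-s\lambda}(5\lambda)^n\le(4e\lambda)^{-s}\le\frac{e^{-s}}{2\sqrt\lambda}.
\]
As $t\ge1$, there is $\omega\in[\sqrt{\lambda_*},\sqrt{\lambda_*}+\pi]$ with $|\sin\omega t|=1$. For $\lambda=\frac14+\omega^2$ we have $|k_0(t,\lambda)|=e^{-s}/\omega\ge e^{-s}/\sqrt\lambda$. Hence $\cE_n(t)\ge e^{-s}/(2\sqrt\lambda)\ge ce^{-s}$.
\end{proof}

\subsection{The rate $t^{-n}$ for a given pair of operators}

\begin{proof}[Proof of Theorem \ref{thm:opt}\,{\rm(ii)}]
In this proof, constants may depend on $n$, $A$ and $B$. For $u_0=0$ we have $\ou_n(t)=(-1)^nW_n^{(2n)}(t)Bu_1$. Also $r_n=\ou_n+r_{n+1}$, and $\cE_{n+1}(t)=O(t^{-n-1})$ by Theorem \ref{thm:main}. Since $B$ is invertible, $t^n\cE_n(t)\to0$ is equivalent to
\begin{equation}\label{small}
t^n\|W_n^{(2n)}(t)\|\to0\qquad(t\to\infty).
\end{equation}

Suppose that $0$ is not an accumulation point of $\sigma(A)$. Then $zR$ extends holomorphically to a disc around $0$, and so does $z^{2n}(RB)^nR$. The contour for $W_n^{(2n)}$ can then be moved into a half-plane $\Re z\le-\ep<0$. Thus $W_n^{(2n)}$ decays exponentially, and \eqref{small} holds.

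Now suppose that $0<\lambda_j\in\sigma(A)$ with $\lambda_j\to0$, and assume \eqref{small}. Choose unit vectors $f_j$ in the spectral subspaces of $A$ for $[\lambda_j/2,2\lambda_j]$. Put
\[
y_j(t)=\lambda_j^n\big(W_n(t/\lambda_j)f_j,f_j\big),\qquad
\Phi_j(z)=\lambda_j^{n+1}\big((RB)^nRf_j,f_j\big),
\]
where $R=(\lambda_jz+A)^{-1}$. Then $\Phi_j$ is the Laplace transform of $y_j$, and
\[
|y_j(t)|\le t^n/n!,\qquad|\Phi_j(z)|\le\operatorname{dist}(z,(-\infty,0])^{-n-1}.
\]
By Montel's theorem, a subsequence of $\Phi_j$ converges locally uniformly on $\C\setminus(-\infty,0]$ to a function $\Phi$. By \eqref{cont} and dominated convergence, $y_j$ and all its derivatives converge on $(0,\infty)$ to a smooth function $y$ and its derivatives. The Laplace transform of $y$ is $\Phi$.

Assumption \eqref{small} gives $y^{(2n)}=0$. So $y$ is a polynomial with $|y(t)|\le t^n/n!$ for all $t>0$. It is therefore a multiple of $t^n$, and $\Phi(z)=bz^{-n-1}$ for some constant $b$. For $z>0$,
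\[
|\Phi_j(z)|\le\lambda_j^{n+1}\|R\|^{n-1}\|Rf_j\|^2\le4z^{1-n}.
\]
Letting $z\to0$ shows that $b=0$.

On the other hand, take $z=1$, and put $Q=R^{1/2}BR^{1/2}\ge0$ and $\xi=R^{1/2}f_j$. Then $(Q\xi,\xi)\ge\beta\|Rf_j\|^2\ge\beta\|\xi\|^4$ and $\|\xi\|^2\ge(3\lambda_j)^{-1}$. By Jensen's inequality,
\[
\Phi_j(1)=\lambda_j^{n+1}(Q^n\xi,\xi)\ge\lambda_j^{n+1}\frac{(Q\xi,\xi)^n}{\|\xi\|^{2n-2}}\ge\beta^n\big(\lambda_j\|\xi\|^2\big)^{n+1}\ge\frac{\beta^n}{3^{n+1}}.
\]
This contradicts $\Phi=0$, so \eqref{small} fails.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber, F. Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.

\bibitem{AGRS} A. Arnal, B. Gerhat, J. Royer, P. Siegl, Semigroup decay for the wave equation with unbounded damping, arXiv:2603.21805.

\bibitem{CH} R. Chill, A. Haraux, An optimal estimate for the difference of solutions of two abstract evolution equations, J. Differential Equations {\bf 193} (2003), 385--395.

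\bibitem{FS} A. Figotin, J. H. Schenker, Spectral theory of time dispersive and dissipative systems, J. Stat. Phys. {\bf 118} (2005), 199--263.

\bibitem{HS} M. P. Heller, A. Serantes, M. Spali\'nski, V. Svensson, B. Withers, Transseries for causal diffusive systems, arXiv:2011.13864.

\bibitem{IN} R. Ikehata, K. Nishihara, Diffusion phenomenon for second order linear evolution equations, Studia Math. {\bf 158} (2003), 153--161.

\bibitem{IS} R. Ikehata, M. Sobajima, Singular limit problem of abstract second order evolution equations, arXiv:1912.10181.

\bibitem{KLT} S. Kr\'ol, Y. Latushkin, Y. Tomilov, Diffusion phenomena for evolution equations, arXiv:2611.14951.

\bibitem{Ni} H. Nishiyama, Remarks on the asymptotic behavior of the solution to an abstract damped wave equation, arXiv:1505.01794.

\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

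\bibitem{RTY11} P. Radu, G. Todorova, B. Yordanov, Diffusion phenomenon in Hilbert spaces and applications, J. Differential Equations {\bf 250} (2011), 4200--4218.

\bibitem{RTY16} P. Radu, G. Todorova, B. Yordanov, The generalized diffusion phenomenon and applications, SIAM J. Math. Anal. {\bf 48} (2016), 174--203.

\bibitem{SSV} R. L. Schilling, R. Song, Z. Vondra\v cek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.

\bibitem{So21} M. Sobajima, Higher order asymptotic expansion of solutions to abstract linear hyperbolic equations, Math. Ann. {\bf 380} (2021), 1--19; arXiv:1912.00217.

\bibitem{So24} M. Sobajima, Asymptotic expansion for a class of second-order evolution equations in the energy space and its applications, arXiv:2410.19366.

\bibitem{SW} M. Sobajima, Y. Wakasugi, Asymptotic expansion of solutions to the wave equation with space-dependent damping, arXiv:2203.06360.

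\bibitem{Ta} H. Takeda, Higher-order expansion of solutions for a damped wave equation, Asymptot. Anal. {\bf 94} (2015), 1--31.

\end{thebibliography}

\end{document}
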